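\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ind}{\mathrm{I}}
\newcommand{\bd}{\mathrm{B}}
\renewcommand{\exp}{\mathrm{exp}}
\newcommand{\EFA}{\mathsf{EFA}}
\newcommand{\Th}{\mathsf{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\tuple}[1]{\langle#1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\defm}[1]{\emph{#1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Post's problem without bounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

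\begin{abstract}
We show that Post's problem has no solution provable in elementary arithmetic. There is a model of $\ind\Delta_0+\exp$, indeed of all true $\Pi_2$ sentences, in which (i) every recursively enumerable set is either recursive or many-one complete, and (ii) the recursively enumerable sets have exactly three setwise Turing degrees, which are linearly ordered. Thus the Friedberg--Muchnik theorem, which Chong and Mourad proved from $\Sigma_1$-bounding, is not provable without it. The result holds at every level of the arithmetical hierarchy. In particular, Post's problem above $\emptyset'$ has a negative answer in a model of $\Sigma_1$-induction.
\end{abstract}

\maketitle

\section{Introduction}

A problem in recursion theory may have solutions without having one of the prescribed logical form. Post's problem \cite{Post} is the original example of this concern. Kleene and Post \cite{KP} found Turing degrees strictly between $\mathbf 0$ and $\mathbf 0'$, but Post had asked for one containing a $\Sigma_1$-definable set. Friedberg \cite{Friedberg} and Muchnik \cite{Muchnik} invented the priority method to supply it, and obtained two recursively enumerable (r.e.) sets of incomparable degree.

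Definable solutions need not survive the passage to a model with little induction. Chong and Wong \cite{CW} recently showed that over a model of $\Sigma^0_2$-bounding in which $\Sigma^0_2$-induction fails, Ramsey's theorem for pairs and related principles have instances with no arithmetically definable solution that preserves bounding. Post's problem has been much more resilient:
\begin{enumerate}
\item The Friedberg--Muchnik theorem holds for every admissible ordinal (Sacks and Simpson \cite{SS}).
\item It holds in every model of $\Sigma_1$-induction, $\ind\Sigma_1$ (Simpson, unpublished; see Mytilinaios \cite{Myt}).
\item Every model of $\Sigma_1$-bounding and exponentiation, $\bd\Sigma_1+\exp$, has an r.e.\ set that is neither recursive nor complete (Slaman and Woodin \cite{SW}).
\item The Friedberg--Muchnik theorem holds in every model of $\bd\Sigma_1+\exp$ (Chong and Mourad \cite{CM}).
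\end{enumerate}
By contrast, the Sacks splitting theorem is equivalent to $\ind\Sigma_1$ over $\bd\Sigma_1+\exp$. See \cite{CLY} for a survey and \cite{LPS} for recent work on the strength of finite injury arguments.

Each of (1)--(4) assumes some form of $\Sigma_1$-bounding. In higher recursion theory such an assumption matters: S.~Friedman \cite{FriedmanNeg} showed that Post's problem has a negative answer above $\emptyset'$ for $\aleph^L_{\omega_1}$. The corresponding questions in arithmetic are whether (3) and (4) hold in elementary arithmetic, $\EFA=\ind\Delta_0+\exp$, and whether they hold above $\emptyset'$ in $\ind\Sigma_1$. To our knowledge neither has been decided. We answer both negatively, and the failure extends even to many-one reducibility.

\begin{theorem}\label{main}
Let $n\in\omega$. There is a countable model of all true $\Pi_{n+2}$ sentences, and hence of $\ind\Sigma_n+\exp$, with the following property. If $A$ and $B$ are $\Sigma_{n+1}$-definable sets and $A$ is not $\Delta_{n+1}$-definable, then there is a total $\Sigma_{n+1}$-definable function $f$ such that
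\[
\forall x\,\bigl(x\in B\Leftrightarrow f(x)\in A\bigr).
\]
\end{theorem}

Definitions may use parameters throughout. For $n=0$ the theorem says that every r.e.\ set of the model is recursive or many-one complete. This includes Post's simple set.

Over weak models there are two standard versions of Turing reducibility, pointwise and setwise (see \S\ref{ss:red}). Theorem~\ref{main} settles the pointwise version at once. For the setwise version we determine the whole structure.

\begin{theorem}\label{three}
In the same model, the $\Sigma_{n+1}$-definable sets have exactly three setwise Turing degrees over $\emptyset^{(n)}$, and these are linearly ordered. The top degree consists of all those sets that are not $\Delta_{n+1}$-definable.
\end{theorem}

The middle degree consists of $\Delta_{n+1}$-definable sets. It is a counterpart of the degree $\mathbf 0^{1/2}$ of $\beta$-recursion theory \cite{FriedmanBeta}.

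\begin{corollary}\label{unprov}
With either version of Turing reducibility, $\EFA$ together with all true $\Pi_2$ sentences proves neither of the following:
\begin{enumerate}
\item[(i)] there is an r.e.\ set that is neither $\Delta_1$-definable nor complete;
\item[(ii)] there are two r.e.\ sets of incomparable degree.
\end{enumerate}
Likewise, $\ind\Sigma_1$ together with all true $\Pi_3$ sentences proves neither statement relativized to $\emptyset'$.
\end{corollary}

The mere failure of bounding does not explain these results. We also show that the Friedberg--Muchnik theorem holds in some models of $\EFA+\neg\bd\Sigma_1$. Over $\EFA$ it therefore lies strictly between the base theory and $\bd\Sigma_1$.

Our model is a recursive ultrapower, of the kind studied by Hirschfeld \cite{Hirschfeld}, taken over a nonstandard model $M$ of true arithmetic. Its ultrafilter is determined by a sequence whose length is a cut of $M$. For each r.e.\ set $A$ we consider a finite game in which one player tries to steer this sequence so as to decide $A$, while controlling all but a sparse set of its entries. If he can, $A$ becomes recursive. If he cannot, his opponent has winning strategies on nonstandardly many disjoint sets of entries, and these can be run side by side. From them we extract nonstandardly many numbers whose membership in $A$ we control independently, and this makes $A$ complete. The use of determinacy is inspired by Wadge's lemma \cite{Wadge}, and the opponent's strategies play the part of Post's productive functions.

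Section~\ref{s:prelim} contains the preliminaries and Section~\ref{s:ultra} constructs the ultrapowers. The combinatorial dichotomy is proved in Section~\ref{s:dich}. In Section~\ref{s:app} we apply it to obtain the results above, and Section~\ref{s:concl} lists some questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Recursively enumerable sets}
We use a bijective pairing function with $\tuple{0,0}=0$, and the usual codings of finite sets and sequences, in which a code bounds its entries. A set or sequence coded in a model $N$ is \defm{$N$-finite}. The length of a sequence $s$ is $|s|$. A \defm{cut} is a nonempty initial segment closed under successor.

Fix $n\in\omega$ and let $Z=\emptyset^{(n)}$. \emph{From now on, ``recursive'' and ``r.e.'' are relative to $Z$.} Let $\LL$ be the language of arithmetic expanded by a symbol for each total recursive function on $\N$. Let $\Th$ be the set of universal $\LL$-sentences true in $\N$. In a model of $\Th$, a relation is \defm{r.e.}\ if it has an existential $\LL$-definition with parameters, and \defm{recursive} if its complement is also r.e. A \defm{partial recursive function} is a function with r.e.\ graph.

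\begin{lemma}\label{basic}
Let $N\models\Th$.
\begin{enumerate}
\item[(i)] $N$ satisfies every true $\forall\exists$ sentence of $\LL$ and every true $\Pi_{n+2}$ sentence. Its r.e.\ relations are exactly its $\Sigma_{n+1}$-definable relations.
\item[(ii)] Every r.e.\ binary relation on $N$ contains the graph of a partial recursive function with the same domain.
\item[(iii)] There is an r.e.\ relation whose sections $W_e$, for $e\in N$, are all the r.e.\ subsets of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A true $\forall\exists$ sentence of $\LL$ has a recursive Skolem function, so it follows from $\Th$. Bounded quantifiers and the quantifiers of a $\Sigma_n$ formula also have recursive Skolem functions. Hence $\Sigma_n$ and $\Pi_n$ formulas are equivalent in $\Th$ to quantifier-free ones. Each function symbol has a $\Sigma_{n+1}$ definition, and the correctness of this definition is expressed by true $\forall\exists$ sentences. This gives (i).

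For (ii), if the relation is $\exists w\,\theta(x,y,w)$ with $\theta$ quantifier-free, take the first coordinate of the least $\tuple{y,w}$ satisfying $\theta$. It exists because bounded search is an $\LL$-function. Part (iii) is Kleene's normal form theorem, each instance of which is a conjunction of true $\forall\exists$ sentences.
\end{proof}

\subsection{Reducibilities}\label{ss:red}
Work in $N\models\Th$. Write $B\le_m A$ if there is a total recursive $f$ with $x\in B\Leftrightarrow f(x)\in A$ for all $x$. Let
\[
\Nb(A)=\{\tuple{P,Q}: P,Q\text{ are $N$-finite},\ P\subseteq A,\ Q\cap A=\emptyset\}.
\]
A set $C$ is \defm{r.e.\ in $A$} if for some $e$,
\[
x\in C\Leftrightarrow\exists\tuple{P,Q}\in\Nb(A)\ \ \tuple{x,P,Q}\in W_e.
\]
We say that $B$ is \defm{pointwise} Turing reducible to $A$, written $B\le_p A$, if $B$ and its complement are r.e.\ in $A$. It is \defm{setwise} Turing reducible to $A$, written $B\le_s A$, if $\Nb(B)$ is r.e.\ in $A$. For $n\ge1$ these are the usual reducibilities to $A\oplus\emptyset^{(n)}$.

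The relation $\le_s$ is transitive, and each of $B\le_s A$ and $B\le_m A$ implies $B\le_p A$. For more on these notions see \cite{GS,CLY}. Note that $B\le_m A$ also makes $B$ definable in a $\Delta_1$ way from $A\oplus Z$, so our results apply to the reducibility used in \cite{CW} as well.

\subsection{Streams and enumerations}
Let $(M,\X)$ be a countable structure elementarily equivalent to $(\N,\mathcal P(\N))$ in the language of second-order arithmetic. We call the members of $\X$, and the relations and functions they code, \defm{internal}. Everything definable in $(M,\X)$ is internal. If $M$ is nonstandard, we have \defm{overspill}: an internal set with arbitrarily large standard members has a nonstandard member. Also, every internal game of $M$-finite length with moves in $M$ is determined by an internal strategy, since the corresponding statement is true in $(\N,\mathcal P(\N))$.

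The \defm{head} of $m=\tuple{a,b}$ is $\hd m=a$. A number is a \defm{head in} a sequence if it is the head of one of its entries.

\begin{definition}
\begin{enumerate}
\item[(i)] A \defm{stream} is a union $G$ of a chain of $M$-finite sequences such that every element of $M$ is a head in $G$. We write $s\subset G$ if $s$ is an $M$-finite initial segment of $G$.
\item[(ii)] An \defm{enumeration} is an internal family $A=(A_s)$ of subsets of $M$, indexed by $M$-finite sequences, with $A_s\subseteq A_{s'}$ whenever $s\subseteq s'$. For a stream $G$, put $A_G=\bigcup_{s\subset G}A_s$.
\end{enumerate}
\end{definition}

A stream is never $M$-finite, so its domain is a cut. This cut may be bounded in $M$. There are only countably many enumerations.

\section{Recursive ultrapowers along a stream}\label{s:ultra}

The next proposition reduces our task to the construction of a suitable stream.

\begin{proposition}\label{ultra}
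For every stream $G$ there is a countable $M_G\models\Th$ with the following properties.
\begin{enumerate}
\item[(i)] $M$ is an $\LL$-substructure and an initial segment of $M_G$.
\item[(ii)] The set $\{s:s\subset G\}$ is r.e.\ in the model $M_G$.
\item[(iii)] There is a surjection $\nu\colon M\to M_G$ such that $\bar\nu(r)=\tuple{\nu(y):y\le r}$ is $M_G$-finite for each $r\in M$, and $\bar\nu$ is a partial recursive function of $M_G$ with domain $M$. In particular $M$ and the graph of $\nu$ are r.e.
\item[(iv)] Every subset of $M$ that is r.e.\ in the model $M_G$ equals $A_G$ for some enumeration $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first make some definitions in $\N$ and transfer them to $M$. Let $e(y)$ be the $y$th index of a total recursive unary function, and let $f_y$ be that function. For an infinite set $X=\{x_0<x_1<\cdots\}$, put $X^{[k]}=\{x_j:\hd j=k\}$.

We assign an infinite recursive set $X_s$ to each finite sequence $s$, starting with $X_\emptyset=\N$. Given $X_s$ and $m$, put
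\[
r=\hd m,\qquad k=\tuple{m,\tuple{e(0),\dots,e(r)}}.
\]
Partition $X_s^{[k]}$ into finitely many classes according to the value of the sequence $\tuple{\min(f_y(x),r):y\le r}$. Let $X_{s\cat m}$ be the first infinite class.

The sequence $s$ can be read off from any $x\in X_s$ by the following procedure. It holds a program for a set $X$ containing $x$, initially $X=\N$. In one round it finds the $k$ with $x\in X^{[k]}$ and decodes $k$ as a number $m$ and a list of programs. It runs these programs on $x$ and outputs $m$ with the list of their values. It then replaces $X$ by the set of members of $X^{[k]}$ whose values, truncated at $\hd m$, are the same as those of $x$. Let $\Psi(x,l)$ be the sequence of outputs of the first $l$ rounds, if they all halt. Then $\Psi$ is partial recursive, and:
\begin{itemize}
\item[($\Psi$1)] if $\Psi(x,l)$ is defined and $l'\le l$, then $\Psi(x,l')$ is defined and is an initial segment of it;
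\item[($\Psi$2)] if $x\in X_s$, then $\Psi(x,|s|)$ is the sequence whose $i$th entry is the pair of $s(i)$ and $\tuple{f_y(x):y\le\hd s(i)}$.
\end{itemize}

Now work in $M$. Identify $f_y$ and $f_{y'}$ if they agree on $X_s$ for some $s\subset G$, and let $\nu(y)$ be the class of $f_y$. Let $M_G$ be the set of classes, with $\LL$ interpreted pointwise. Every $\{0,1\}$-valued $f_y$ is constant on some $X_s$ with $s\subset G$, because the heads in $G$ are unbounded. So \L o\'s's theorem holds for quantifier-free formulas, and $M_G\models\Th$. The constant functions embed $M$ in $M_G$.

Suppose $\nu(y)\le c\in M$. Choose $s\subset G$ such that $f_y\le c$ on $X_s$ and some head in $s$ exceeds both $y$ and $c$. Then $f_y$ is constant on $X_s$. This proves (i).

Let $p$ be the class of the identity function and let $I$ be the domain of $G$. For $l\in I$, the map sending $x\in X_{G\restriction l}$ to the computation of $\Psi(x,l)$ extends to a total recursive function of $M$. By ($\Psi$2) and \L o\'s's theorem, $\Psi(p,l)$ is defined in $M_G$, and its $i$th entry is $\tuple{G(i),\bar\nu(\hd G(i))}$.

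If $\Psi(p,l)$ were defined for some $l\in M_G\setminus I$, it would extend all these sequences, since ($\Psi$1) holds in $M_G$ by Lemma~\ref{basic}(i). Its code would then bound $\nu(y)$ for every $y\in M$, which is absurd. So $\Psi(p,l)$ is defined exactly for $l\in I$. Parts (ii) and (iii) follow.

For (iv), let the subset be defined by $\exists w\,\theta(y,\nu(c),w)$ with $\theta$ quantifier-free. Put
\[
A_s=\{y\in M: M\models\forall x\in X_s\ \exists w\ \theta(y,f_c(x),w)\}.
\]
If $y\in A_s$ and $s\subset G$, then the least witness $w$ is a recursive function of $x\in X_s$, and it gives a witness in $M_G$. Conversely, a witness in $M_G$ gives witnesses on some $X_s$ with $s\subset G$, by \L o\'s's theorem. Thus the subset is $A_G$.
\end{proof}

\section{A dichotomy for enumerations}\label{s:dich}

In this section $M$ is nonstandard. Let $M^{\le\ell}$ be the set of $M$-finite sequences of length at most $\ell$. We will also use enumerations indexed only by $M^{\le\ell}$.

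\begin{definition}\label{refine}
A \defm{refinement} is an internal map $F\colon M^{\le\ell'}\to M^{\le\ell}$, with $\ell'$ nonstandard, such that:
\begin{enumerate}
\item[(R1)] $t\subseteq t'$ implies $F(t)\subseteq F(t')$, and every head in $t$ is a head in $F(t)$;
\item[(R2)] there is a function $\delta$ on sequences, given by an $\LL$-term with parameters in $M$, such that $s\subseteq s'$ implies $\delta(s)\subseteq\delta(s')$, and $\delta(F(t))=t$ for all $t\in M^{\le\ell'}$.
\end{enumerate}
\end{definition}

Thus $F$ may be highly nonrecursive, but $t$ is recoverable from $F(t)$ in a simple way. A refinement restricts the future of a stream while leaving nonstandardly many entries free for later use.

\begin{theorem}\label{dich}
Let $\ell$ be nonstandard, and let $A$ and $B$ be enumerations indexed by $M^{\le\ell}$. There is a refinement $F\colon M^{\le\ell'}\to M^{\le\ell}$ for which one of the following holds.
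\begin{enumerate}
\item[(a)] There is a quantifier-free formula $\out(s,y)$, with parameters in $M$, such that for all $t\in M^{\le\ell'}$ and all $y$:
\begin{itemize}
\item if $\out(s,y)$ for some $s\subseteq F(t)$, then $y\notin A_{F(t)}$;
\item if $y$ is a head in $t$ and $y\notin A_{F(t)}$, then $\out(F(t),y)$.
\end{itemize}
\item[(b)] There is an $M$-finite array $\tuple{y_{l,u}:l,u<\ell'}$ such that for all $t\in M^{\le\ell'}$, $l<|t|$ and $u<\ell'$:
\begin{itemize}
\item if $y_{l,u}\in A_{F(t)}$, then $\tuple{\hd t(l),u}\in B_{F(t)}$;
\item if $\tuple{\hd t(l),u}\in B_{F(t)}$ and $|t|<\ell'$, then $y_{l,u}\in A_{F(t\cat m)}$ for every $m$.
\end{itemize}
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

\subsection{The game}
Fix a nonstandard $L$ with $L(L+1)\le\ell$. We divide sequences into \defm{days}. A day consists of $L+1$ consecutive entries, which occupy \defm{places} $0,\dots,L$.

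For $i<L$ and $d\ge1$, the game $\Gamma(i,d)$ is played as follows. Challenger and Defender build a sequence, entry by entry, for at most $L$ days. Challenger fills place $i$ of each day and Defender fills all other places.

Before the first day, Challenger names a number, the first \defm{challenge}. At the beginning of any day, Defender may \defm{close} the current challenge. If he does, Challenger names the next challenge at the end of that day. The game stops at the end of the day on which the $d$th challenge is closed, or after $L$ days. Namings and closings are seen by both players, but they are not entries of the sequence.

Suppose a challenge $y$ was closed when the sequence built so far was $s_0$. It is \defm{violated at} $s\supseteq s_0$ if
\[
y\notin A_{s_0}\quad\text{and}\quad y\in A_s.
\]
A violation persists under extension of $s$. Defender wins if he closes $d$ challenges and none of them is violated at the final sequence. Otherwise Challenger wins.

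These games are determined. By overspill, one of the following cases occurs.
\begin{itemize}
\item[\textbf{I.}] Defender has a winning strategy in $\Gamma(i,d)$ for some $i<L$ and some nonstandard $d$.
\item[\textbf{II.}] There is a standard $d\ge1$ such that Challenger has a winning strategy in $\Gamma(i,d)$ for every $i<L$.
\end{itemize}

\subsection{Case I: deciding $A$}
Put $\ell'=d$. Given $t\in M^{\le d}$, we play as Challenger against Defender's winning strategy. The challenges we name are the heads of the successive entries of $t$. On a day with no closing we write $0$ in place $i$. On the day when the challenge belonging to the entry $m$ is closed, we write
\[
\tuple{\hd m,\ 1+\tuple{m,v}}.
\]
Here $v=1$ if $\hd m\in A_{s_0}$, where $s_0$ is the sequence at the moment of closing, and $v=0$ otherwise.

Since his strategy is winning, Defender closes every challenge in time. Let $F(\emptyset)=\emptyset$. For nonempty $t$, let $F(t)$ be the sequence at the end of the day on which the challenge belonging to the last entry of $t$ is closed. Condition (R1) is clear. For (R2), read the numbers $m$ from the nonzero entries in place $i$.

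Let $\out(s,y)$ say that some entry of $s$ in place $i$ has the form $\tuple{y,1+\tuple{m,0}}$. Suppose this holds with $s\subseteq F(t)$. Then $y$ was a challenge and was outside $A$ when it was closed. Extend $t$ to $t'$ of length $d$. Defender wins the corresponding play, so $y\notin A_{F(t')}$, and hence $y\notin A_{F(t)}$. Conversely, if $y$ is a head in $t$ and $y\notin A_{F(t)}$, then we wrote $v=0$ when $y$ was closed. Thus (a) holds.

\subsection{Case II: running the strategies together}
Fix an internal family of winning strategies for Challenger, one for each $\Gamma(i,d)$. We refer to the numbers $i<L$ as \defm{instances}. A \defm{turn} is a pair $(m,c)$, where $m\in M$ and $c$ is either an instance or the symbol $*$. If $c$ is an instance, we call it the \defm{command} of the turn.

A sequence $w$ of at most $L$ turns determines a sequence $E(w)$ of $|w|$ days. On the day of the turn $(m,c)$:
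\begin{itemize}
\item the current challenge of instance $c$ is closed, provided $c\ne*$ and that instance has closed fewer than $d$ challenges;
\item each place $i<L$ is filled by the strategy for $\Gamma(i,d)$, or by $0$ if that game has stopped;
\item place $L$ is filled by $m$.
\end{itemize}
The strategy for $\Gamma(i,d)$ regards all entries outside place $i$ as Defender's moves. The map $E$ is internal and preserves extension. We say ``violated at $w$'' for ``violated at $E(w)$''. Since all the strategies are winning:
\begin{equation}\label{win}
\begin{gathered}
\text{if an instance has closed $d$ challenges in $w$,}\\
\text{then one of them is violated at $w$.}
\end{gathered}
\end{equation}

Statement \eqref{win} does not say which challenge is violated. We locate it by two maximality arguments. Below, ``with commands in $P$'' always allows turns that have no command.

\begin{definition}
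A \defm{$j$-reserve of size $k\ge1$} is a pair $(w,P)$, where $P$ is an $M$-finite set of $k$ instances and $|w|+k\le L$, such that:
\begin{itemize}
\item each member of $P$ has closed exactly $j$ challenges in $w$;
\item none of these challenges is violated at any extension of $w$ by at most $k$ turns with commands in $P$.
\end{itemize}
\end{definition}

There is a $0$-reserve of size $L$, and by \eqref{win} there is no $d$-reserve. Since $d$ is standard, there is a greatest $j<d$ for which some $j$-reserve has nonstandard size. By overspill, the sizes of $(j+1)$-reserves have a standard bound.

Fix a $j$-reserve $(w_0,P_0)$ of nonstandard size $k_0$. For $i\in P_0$, let $z_i$ be the $(j+1)$st challenge of instance $i$. It has been named in $w_0$, and it is closed by the next command $i$. From now on we only consider extensions of $w_0$ by at most $k_0$ turns with commands in $P_0$. At such extensions, none of the first $j$ challenges of a member of $P_0$ is violated.

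\begin{definition}
Let $k\ge1$. An \defm{$(r,q,k)$-chain} is an $M$-finite tuple
\[
(w;\ \beta_1,\dots,\beta_{q+k};\ P)
\]
with the following properties.
\begin{enumerate}
\item[(C1)] $w$ extends $w_0$ with commands in $P_0$, and $|w|+k\le|w_0|+k_0$.
\item[(C2)] The \defm{blocks} $\beta_a$ and the set $P$ are pairwise disjoint subsets of $P_0$. The first $q$ blocks have size $r+1$, the other $k$ blocks have size $r$, and $|P|=k$.
\item[(C3)] In the part of $w$ after $w_0$, each member of a block occurs exactly once as a command, and no member of $P$ occurs.
\item[(C4)] If $i\in\beta_a$, then $z_i$ is not violated at any extension of $w$ by at most $k$ turns with commands in $\beta_a\cup\beta_{a+1}\cup\dots\cup\beta_{q+k}\cup P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{max}
There are standard $r$, $q$ and $h\ge1$ such that an $(r,q,k)$-chain exists for some nonstandard $k$, but no $(r,q+1,h)$-chain exists.
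\end{lemma}

\begin{proof}
Call a pair $(r,q)\in\omega^2$ \emph{good} if an $(r,q,k)$-chain exists for some nonstandard $k$. The pair $(0,0)$ is good: use $w_0$, empty blocks and $P_0$.

If $r\ge1$ and a chain witnesses that $(r,q)$ is good, then $(w,\beta_{q+1})$ is a $(j+1)$-reserve of size $r$. So there is a greatest $r$ occurring in a good pair.

If $(r,q)$ is good and $q\ge1$, we obtain an $(r+1,0,q)$-chain by keeping only the first $q$ blocks and $q$ members of $P$. If this happened for arbitrarily large standard $q$, overspill would make $(r+1,0)$ good. So there is a greatest $q$ for which $(r,q)$ is good.

Finally $(r,q+1)$ is not good, so overspill gives the required $h$.
\end{proof}

Fix these $r,q,h$ and an $(r,q,k)$-chain $(w;\beta_1,\dots,\beta_{q+k};P)$ with $k$ nonstandard. The next lemma says that for $i\in P$, the number $z_i$ stays out of $A$ while instance $i$ is left alone, and can be put into $A$ at a standard cost.

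\begin{lemma}\label{pull}
Let $q+h+1\le b\le q+k$. Suppose $w'$ extends $w$ by at most $k-h-1$ turns with commands in $P\cup\bigcup_{a>b}\beta_a$. Let $i\in P$, and let $P'\subseteq P\setminus\{i\}$ have size $h$. Assume that no member of $P'\cup\{i\}$ occurs as a command in $w'$ after $w$. Then:
\begin{enumerate}
\item[(i)] $z_i\notin A_{E(w')}$;
\item[(ii)] $z_i\in A_{E(w'')}$ for some extension $w''$ of $w'$ by exactly $h+1$ turns with commands in $\{i\}\cup P'\cup\beta_{b-h}\cup\dots\cup\beta_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_1=w'\cat(0,i)$ and consider the tuple
\[
\bigl(w_1;\ \beta_1,\dots,\beta_q,\ \beta_{b-h}\cup\{i\},\ \beta_{b-h+1},\dots,\beta_b;\ P'\bigr).
\]
It satisfies (C1)--(C3) for an $(r,q+1,h)$-chain. By Lemma~\ref{max}, it must fail (C4).

It cannot fail at a member of one of the original blocks $\beta_a$ listed here. Indeed, every command in $w_1$ after $w$ lies in $P$ or in a block later than $\beta_a$. The further commands that the new tuple allows for this member lie in $\beta_a$, in later blocks, or in $P$. At most $k$ turns are added to $w$ altogether. So (C4) for the original chain applies.

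The failure is therefore at $i$. Thus $z_i$ is violated at an extension of $w_1$ by at most $h$ turns with commands in $\{i\}\cup P'\cup\beta_{b-h}\cup\dots\cup\beta_b$. Pad this extension with turns $(0,*)$ to obtain $w''$. The challenge $z_i$ was closed when the sequence was $E(w')$, so the violation gives both (i) and (ii).
\end{proof}

\subsection{Case II: reducing $B$ to $A$}
Choose a nonstandard $\ell'$ with $(h+1)(\ell'+1)^3\le k$. For $l,u<\ell'$, choose an instance $i_{l,u}\in P$ and a set $P_{l,u}\subseteq P\setminus\{i_{l,u}\}$ of size $h$, so that the sets $\{i_{l,u}\}\cup P_{l,u}$ are pairwise disjoint. Put $y_{l,u}=z_{i_{l,u}}$.

We define sequences of turns $V(t)$, for $t\in M^{\le\ell'}$, by internal recursion, and set $F(t)=E(V(t))$. Let $V(\emptyset)=w$. To pass from $V(t)$ to $V(t\cat m)$, go through the pairs $(l,u)$ with $l,u<\ell'$ in order, adding $h+1$ turns for each.
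\begin{itemize}
\item Suppose $l<|t|$, $\tuple{\hd t(l),u}\in B_{F(t)}$, and $(l,u)$ has not been \defm{served} before. Then serve it, by adding the least extension given by Lemma~\ref{pull}(ii) for $i_{l,u}$, $P_{l,u}$ and
\[
b=q+k-(h+1)\cdot(\text{the number of pairs served so far}).
\]
\item Otherwise add $h+1$ turns $(0,*)$.
\end{itemize}
After all the pairs, add the turn $(m,*)$.

The hypotheses of Lemma~\ref{pull} hold throughout for every pair not yet served. First, at most $(h+1)(\ell'^3+\ell')\le k-h-1$ turns are ever added to $w$. Second, each service uses the last $h+1$ blocks not yet used, and $b\ge q+h+1$ while some pair is unserved. Third, members of $\{i_{l,u}\}\cup P_{l,u}$ occur as commands only when $(l,u)$ is served.

Each entry $t(l)$ appears in $F(t)$ as the last entry of day number
\[
|w|+(l+1)\bigl((h+1)\ell'^2+1\bigr).
\]
This gives (R1) and (R2), so $F$ is a refinement.

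If $y_{l,u}\in A_{F(t)}$, then $(l,u)$ has been served in $V(t)$, by Lemma~\ref{pull}(i). Hence $\tuple{\hd t(l),u}\in B_{F(t)}$. Conversely, if $l<|t|<\ell'$ and $\tuple{\hd t(l),u}\in B_{F(t)}$, then $(l,u)$ has been served in $V(t\cat m)$. Hence $y_{l,u}\in A_{F(t\cat m)}$. Thus (b) holds, and Theorem~\ref{dich} is proved.\qed

\section{Applications to Post's problem}\label{s:app}

\subsection{The model}

\begin{theorem}\label{model}
Let $M$ be nonstandard. There is a stream $G$ for which $M_G$ has the following property. Suppose $A\subseteq M_G$ is r.e.\ but not recursive, and $B\subseteq M_G^2$ is r.e. Then there are
\begin{itemize}
\item a number $\ell$ and an r.e.\ cut $I\subseteq[0,\ell)$,
\item a partial recursive function $\pi$ from $I$ onto $M_G$, and
\item an $M_G$-finite array $\tuple{z_{l,u}:l,u<\ell}$,
\end{itemize}
such that
\begin{equation}\label{array}
z_{l,u}\in A\Leftrightarrow(\pi(l),u)\in B\qquad\text{for all $l\in I$ and $u<\ell$.}
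\end{equation}
\end{theorem}

\begin{proof}
Make a list of order type $\omega$ containing every pair of enumerations, and containing every element of $M$ infinitely often. Starting from any nonstandard $\ell_0$, we choose refinements $F_k\colon M^{\le\ell_{k+1}}\to M^{\le\ell_k}$ for $k\in\omega$. Write $F_{k,k'}=F_k\circ\dots\circ F_{k'-1}$, with $F_{k,k}$ the identity.

If item $k$ is an element $y$, let $\ell_{k+1}=\ell_k-1$ and let $F_k(t)$ be $t$ with the entry $\tuple{y,0}$ prefixed. If item $k$ is a pair $(\tilde A,\tilde B)$, obtain $F_k$ by applying Theorem~\ref{dich} to the enumerations
\[
s\mapsto\tilde A_{F_{0,k}(s)}\quad\text{and}\quad s\mapsto\tilde B_{F_{0,k}(s)}.
\]

By (R1), the sequences $F_{k,k'}(\emptyset)$ increase with $k'$, and their union $G_k$ is a stream. Moreover
\[
G_k=\bigcup\{F_k(t):t\subset G_{k+1}\}.
\]
Put $G=G_0$. If $\delta_k$ witnesses (R2) for $F_k$, then
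\[
\{t:t\subset G_{k+1}\}=\{\delta_k(s):s\subset G_k\}.
\]
By Proposition~\ref{ultra}(i) and (ii) and induction on $k$, each of the sets $\{s:s\subset G_k\}$ is r.e.\ in the model $M_G$.

Now let $A$ and $B$ be as in the statement. By Proposition~\ref{ultra}(iii) and (iv), there are enumerations $\tilde A,\tilde B$ with
\[
\tilde A_G=\{y\in M:\nu(y)\in A\},\qquad
\tilde B_G=\{\tuple{y,u}\in M:(\nu(y),u)\in B\}.
\]
Let this pair be item $k$. Note that $\tilde A_G$ is the union of the sets $\tilde A_{F_{0,k+1}(t)}$ for $t\subset G_{k+1}$, and similarly for $\tilde B_G$.

Suppose alternative (a) of Theorem~\ref{dich} held at step $k$. Every $y\in M$ is a head in $G_{k+1}$, so
\[
y\notin\tilde A_G\Leftrightarrow\exists s\subset G_k\ \out(s,y).
\]
Then $M\setminus\tilde A_G$ is r.e., and so is its image under $\nu$. This image is the complement of $A$, contrary to our assumption.

So alternative (b) held, with some array $\tuple{y_{l,u}}$. Let $\ell=\ell_{k+1}$, let $I$ be the domain of $G_{k+1}$, and put
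\[
\pi(l)=\nu(\hd G_{k+1}(l)),\qquad z_{l,u}=\nu(y_{l,u}).
\]
Then $I$ is an r.e.\ cut, and $\pi$ is partial recursive and onto. The array $\tuple{z_{l,u}}$ is $M_G$-finite, because it can be read from $\bar\nu(r)$ for any $r\in M$ bounding the $y_{l,u}$. Since $G_{k+1}$ has no last entry, the two clauses of (b) give
\[
y_{l,u}\in\tilde A_G\Leftrightarrow\tuple{\hd G_{k+1}(l),u}\in\tilde B_G
\]
for $l\in I$ and $u<\ell$. This is \eqref{array}.
\end{proof}

We work in this model until \S\ref{ss:converse}. Whenever we apply Theorem~\ref{model}, Lemma~\ref{basic}(ii) provides a total recursive $\lambda\colon M_G\to I$ with $\pi(\lambda(x))=x$ for all $x$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basic}(i), $M_G$ satisfies the true $\Pi_{n+2}$ sentences, and its r.e.\ sets are its $\Sigma_{n+1}$-definable sets. Given $A$ and $B$, apply Theorem~\ref{model} to $A$ and $B\times M_G$, and put $f(x)=z_{\lambda(x),0}$.
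\end{proof}

\subsection{Setwise degrees}
The full array in Theorem~\ref{model} allows us to treat positive queries of nonstandard size. We first observe that cuts, which are a source of intermediate degrees under $\bd\Sigma_1$, give nothing here.

\begin{lemma}\label{cuts}
Every r.e.\ cut of $M_G$ is recursive. Consequently the function $\pi$ in Theorem~\ref{model} extends to a partial recursive function from $[0,\ell)$ onto $M_G$.
\end{lemma}

\begin{proof}
Suppose $J$ is an r.e.\ cut that is not recursive. By Theorem~\ref{main}, some $f$ is a many-one reduction to $J$ of the set
\[
D=\{\tuple{e,i}:i<2\text{ and }\tuple{e,i}\in W_e\}.
\]
Let $W_{e_0}$ be the set of those $\tuple{e,i}$ with $i<2$ for which $(f(\tuple{e,i}),i)$ is lexicographically greater than $(f(\tuple{e,1-i}),1-i)$. Exactly one $i<2$ has $\tuple{e_0,i}\in W_{e_0}$. For this $i$ we have $f(\tuple{e_0,i})\in J$ and $f(\tuple{e_0,1-i})\notin J$. But $f(\tuple{e_0,1-i})\le f(\tuple{e_0,i})$, a contradiction.

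For the last assertion, give $\pi$ the value $0$ on $[0,\ell)\setminus I$.
\end{proof}

\begin{lemma}\label{pitwo}
If $A$ is r.e.\ but not recursive and $C$ is $\Pi_{n+2}$-definable, then $C\le_m\Nb(A)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{model} to $A$ and
\[
B=\{(\tuple{e,x},u):\tuple{x,u}\in W_e\},
\]
and extend $\pi$ as in Lemma~\ref{cuts}. Write $C=\{x:\forall v\ (x,v)\in U\}$ with $U$ r.e. Choose $e$ so that
\[
W_e=\{\tuple{x,u}:u<\ell\text{ and }(x,\pi(u))\in U\}.
\]
The set $P_x=\{z_{\lambda(\tuple{e,x}),u}:u<\ell\}$ is $M_G$-finite, and its code is a total recursive function of $x$. By \eqref{array},
\[
P_x\subseteq A\Leftrightarrow\forall u<\ell\ (x,\pi(u))\in U\Leftrightarrow x\in C.
\]
So $x\mapsto\tuple{P_x,\emptyset}$ is the required reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Divide the r.e.\ sets $A$ into three classes:
\begin{enumerate}
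\item[(0)] $\Nb(A)$ is recursive;
\item[(1)] $A$ is recursive but $\Nb(A)$ is not;
\item[(2)] $A$ is not recursive.
\end{enumerate}

A set in class (0) is setwise reducible to every set. If $A$ is recursive, then the complement of $\Nb(A)$ is r.e. So if $A$ is in class (1), Theorem~\ref{main} shows that every set with r.e.\ complement is many-one reducible to $\Nb(A)$. Hence $B\le_s A$ for every recursive $B$. If $B$ is r.e., then $\Nb(B)$ is $\Pi_{n+2}$-definable. So if $A$ is in class (2), Lemma~\ref{pitwo} shows that $B\le_s A$ for every r.e.\ $B$. Thus each class lies in a single degree, and these degrees are weakly increasing.

They are distinct. A set r.e.\ in a member of class (0) is r.e., whereas $\Nb(A)$ is not r.e.\ for $A$ in class (1). A set r.e.\ in a recursive set is $\Sigma_{n+2}$-definable. For $A$ in class (2), however, $\Nb(A)$ is not $\Sigma_{n+2}$-definable, by Lemma~\ref{pitwo} applied to the diagonal set $\{x:\forall v\ \tuple{x,v}\in W_x\}$.

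Finally, all three classes are nonempty. Class (0) contains $\emptyset$, and class (2) contains $K=\{x:x\in W_x\}$. Write $K=\{x:\exists v\,\theta(x,v)\}$ with $\theta$ quantifier-free, and take $\pi$ from $[0,\ell)$ onto $M_G$ as in Lemma~\ref{cuts}. The set
\[
H=\{\tuple{x,u}:u<\ell\text{ and }\theta(x,\pi(u))\}
\]
is recursive. We have $x\notin K$ if and only if the $M_G$-finite set $\{\tuple{x,u}:u<\ell\}$ is disjoint from $H$. So $\Nb(H)$ is not recursive, and $H$ is in class (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unprov}]
Take $n=0$ for the first assertion and $n=1$ for the second. By Theorem~\ref{three}, every r.e.\ set that is not recursive is complete for $\le_s$, and any two r.e.\ sets are comparable under $\le_s$. The same then holds for $\le_p$.
\end{proof}

\subsection{The Friedberg--Muchnik theorem does not imply bounding}\label{ss:converse}
The nonstandardness of $M$ is essential in Theorem~\ref{model}. Over the standard model, the classical priority argument goes through.

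\begin{proposition}
Let $M=\N$ and let $G$ be any stream. Then $\bd\Sigma_{n+1}$ fails in $M_G$, and there are r.e.\ sets $A_0,A_1\subseteq M_G$ that are incomparable under $\le_p$, and hence under $\le_s$.
\end{proposition}

\begin{proof}
The numbers $a_r=\bar\nu(r)$, for $r\in\omega$, form an increasing cofinal sequence with r.e.\ graph. The model is nonstandard, since the sets $X_s$ are infinite. Given a nonstandard $c$, each $x\le c$ is an entry of some $a_r$, but finitely many $a_r$ do not suffice. So $\bd\Sigma_{n+1}$ fails.

For $y\in\omega$ and $i<2$, the requirement $R_{2y+i}$ says that $W_{\nu(y)}$ does not witness that the complement of $A_i$ is r.e.\ in $A_{1-i}$. At stage $r\in\omega$, a requirement $R_{2y+i}$ with $2y+i<r$ and current witness $x$ \emph{needs attention} if $x$ is not yet in $A_i$ and the following holds. Some $\tuple{x,P,Q}<a_r$ is in $W_{\nu(y)}$ by a computation below $a_r$, and $\tuple{P,Q}$ is true of the current $A_{1-i}$.

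The least such requirement $R_e$, if there is one, puts its witness into its set, and the witnesses of all $R_{e'}$ with $e<e'<r$ are cancelled. Then each $R_{e'}$ with $e'\le r$ that has no witness receives one, larger than $a_r$ and all previous witnesses. The state after stage $r$ is given by a fixed $\LL$-function of $a_r$, so $A_0$ and $A_1$ are r.e.

By induction in $\omega$, each requirement has a final witness $x$. If it acts with this witness, then $x\in A_i$ and the condition $\tuple{P,Q}$ it used stays true. Otherwise $x\notin A_i$, and no triple $\tuple{x,P,Q}\in W_{\nu(y)}$ has $\tuple{P,Q}\in\Nb(A_{1-i})$. This is because $A_{1-i}$ has only finitely many elements below any bound, so such a triple would eventually call for attention at every stage. In both cases the requirement is met.
\end{proof}

\section{Concluding remarks and questions}\label{s:concl}

Theorem~\ref{main} and the theorem of Chong and Mourad show that, among the usual fragments of arithmetic with exponentiation, $\Sigma_1$-bounding is the weakest that solves Post's problem. We close with three questions, stated for $n=0$.

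Our argument uses the fact that a violation, once it has occurred, is permanent. This fails for approximations to $\Delta_2$ sets.

\begin{question}
Is there a model of $\EFA$ in which every $\Delta_2$-definable set is either recursive or computes $\emptyset'$? Can this hold for every definable set?
\end{question}

By Lemma~\ref{cuts}, our model has a recursive map from a bounded set onto the whole universe. The principle that excludes this follows from $\bd\Sigma_1+\exp$.

\begin{question}
Does $\EFA$ prove the Friedberg--Muchnik theorem with the help of the statement that no partial recursive function maps a bounded set onto the universe?
\end{question}

Finally, the model has an infinite descending sequence of recursive cuts, each of which maps recursively onto the universe. Nothing like this can happen in a well-founded structure.

\begin{question}
Is there an amenable structure $(L_\beta,C)$ in which every $\Sigma_1$-definable set is $\Delta_1$-definable or many-one complete?
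\end{question}

\begin{thebibliography}{99}

\bibitem{CLY} C.~T. Chong, W.~Li and Y.~Yang, Nonstandard models in recursion theory and reverse mathematics, \emph{Bull. Symb. Log.} 20 (2014), 170--200.

\bibitem{CM} C.~T. Chong and K.~J. Mourad, $\Sigma_n$ definable sets without $\Sigma_n$ induction, \emph{Trans. Amer. Math. Soc.} 334 (1992), 349--363.

\bibitem{CW} C.~T. Chong and T.~L. Wong, Definability over $\bd\Sigma^0_2$-models, arXiv preprint, October 2025.

\bibitem{Friedberg} R.~M. Friedberg, Two recursively enumerable sets of incomparable degrees of unsolvability, \emph{Proc. Nat. Acad. Sci. U.S.A.} 43 (1957), 236--238.

\bibitem{FriedmanBeta} S.~D. Friedman, $\beta$-recursion theory, \emph{Trans. Amer. Math. Soc.} 255 (1979), 173--200.

\bibitem{FriedmanNeg} S.~D. Friedman, Negative solutions to Post's problem, II, \emph{Ann. of Math.} 113 (1981), 25--43.

\bibitem{GS} M.~J. Groszek and T.~A. Slaman, On Turing reducibility, preprint, 1994.

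\bibitem{Hirschfeld} J.~Hirschfeld, Models of arithmetic and recursive functions, \emph{Israel J. Math.} 20 (1975), 111--126.

\bibitem{KP} S.~C. Kleene and E.~L. Post, The upper semi-lattice of degrees of recursive unsolvability, \emph{Ann. of Math.} 59 (1954), 379--407.

\bibitem{LPS} Y.~Liu, C.~Peng and M.~Sun, Robinson splitting theorem and $\Sigma_1$ induction, arXiv:2603.03994, 2026.

\bibitem{Muchnik} A.~A. Muchnik, On the unsolvability of the problem of reducibility in the theory of algorithms, \emph{Dokl. Akad. Nauk SSSR} 108 (1956), 194--197.

\bibitem{Myt} M.~E. Mytilinaios, Finite injury and $\Sigma_1$-induction, \emph{J. Symbolic Logic} 54 (1989), 38--49.

\bibitem{Post} E.~L. Post, Recursively enumerable sets of positive integers and their decision problems, \emph{Bull. Amer. Math. Soc.} 50 (1944), 284--316.

\bibitem{SS} G.~E. Sacks and S.~G. Simpson, The $\alpha$-finite injury method, \emph{Ann. Math. Logic} 4 (1972), 343--367.

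\bibitem{SW} T.~A. Slaman and W.~H. Woodin, $\Sigma_1$-collection and the finite injury priority method, in \emph{Mathematical Logic and Applications}, Lecture Notes in Math. 1388, Springer, 1989, 178--188.

\bibitem{Wadge} W.~W. Wadge, \emph{Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
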